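\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\DTV}{\mathrm{DTV}}
\newcommand{\dbv}{d_{\mathrm{BV}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}^{\infty}(d)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Short Proof of the Power Bound for the\\ Graph Total Variation Two-Sample Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Green, Balakrishnan and Tibshirani showed that the graph TV test detects alternatives separated in a total variation integral probability metric (TV IPM) at the minimax rate, up to a logarithmic factor in dimension two. We give a short proof of their power bound from textbook inequalities. The permutation threshold is controlled by moving each label along a random straight line, and the statistic by evaluating it at any near-maximizer of the TV IPM. The argument applies to all sample sizes and shows that the original statement needs a correction. With $n$ observations in total and $m$ in the smaller sample, the stated bound holds when $n/m = O(1)$ in dimension $d \geq 3$, and when $n/m = O(\log n)$ in dimension two. We show by counterexample that it fails beyond this range, and that our bound is sharp there.
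\end{abstract}

\section{Introduction}

Given independent samples $X_1,\ldots,X_{n_1} \sim P$ and $Y_1,\ldots,Y_{n_2} \sim Q$ in $\R^d$, $d \geq 2$, the two-sample problem is to decide whether $P = Q$. \citet{GBT} study alternatives that are separated in the \emph{TV IPM}
\[
\dbv(P,Q) := \sup\big\{\E_P[f(X)] - \E_Q[f(Y)] : f \in L^1(\R^d),\ \TV(f) \leq 1\big\},
\]
where $\TV(f)$ is the supremum of $\int f\,\mathrm{div}\,\phi$ over $\phi \in C_c^1(\R^d;\R^d)$ with $\|\phi(x)\|_2 \leq 1$ everywhere. Their \emph{graph TV test} replaces $\TV$ by total variation on a neighborhood graph and is calibrated by permutation.

Write $n = n_1 + n_2$ and $m = \min(n_1,n_2)$, and for $m \geq 2$ put
\[
\rho_m := \frac{\log m}{\sqrt{m}} \quad (d = 2), \qquad \rho_m := \Big(\frac{\log m}{m}\Big)^{1/d} \quad (d \geq 3).
\]
The main result of \citet[Theorem 1]{GBT} asserts that, under bounds on the densities and for $\alpha,\beta \geq 1/n$, the level-$\alpha$ graph TV test has power at least $1 - \beta$ whenever
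\begin{equation}
\label{eqn:original}
\dbv(P,Q) \geq C\beta^{-3/2}\rho_m \quad (d = 2), \qquad \dbv(P,Q) \geq C\beta^{-1}\rho_m \quad (d \geq 3).
\end{equation}
Its proof rests on three substantial ingredients. We replace each by a few lines.
\begin{itemize}
\item Estimates for the eigenvalues and singular vectors of the grid are replaced by one observation: after $j$ steps, a randomly aimed straight path is in any given cell with probability at most $j^{-d}$.
\item A concentration inequality for permuted sums, with its covariance calculations, is replaced by independent labels conditioned on their most likely total.
\item The existence and structure of a maximizer of $\dbv$, obtained from weak compactness, the coarea formula and perimeter minimization, are not needed. Any near-maximizer will do.
\end{itemize}

The original theorem places no restriction on $n_1$ and $n_2$, and \emph{in that generality it is false}. We prove a bound for all sample sizes, recover \eqref{eqn:original} from it under a condition on $n/m$, and show that this condition cannot be weakened.

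\subsection{Illustrative example}

Take $d = 3$ and $m \approx \sqrt{n}$. According to \eqref{eqn:original}, a separation of order $(\log n)^{1/3} n^{-1/6}$ should be enough. However, a single point of the smaller sample has weight $1/m$ and only about $\log n$ neighbors. The indicator of that point already makes the statistic of order $1/(m \log n)$, whatever the labeling, and this can hide the difference between $P$ and $Q$. Theorem~\ref{thm:unbalanced} shows that for these sample sizes the power can tend to zero while $\dbv(P,Q)$ stays bounded away from zero.

\subsection{Outline and summary}

Section~\ref{sec:test} defines the test. Section~\ref{sec:representation} gives the path representation behind the proof. Section~\ref{sec:minimax} contains the results.
\begin{itemize}
\item Theorem~\ref{thm:main} is the power bound for arbitrary $n_1,n_2$. Corollary~\ref{cor:original} deduces \eqref{eqn:original}, with $\beta^{-1}$ in place of $\beta^{-3/2}$ when $d = 2$.
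\item Theorem~\ref{thm:lower} is the known minimax lower bound, included with a brief proof.
\item Theorem~\ref{thm:unbalanced} shows that \eqref{eqn:original} is insufficient outside the range of Corollary~\ref{cor:original}.
\end{itemize}
Section~\ref{sec:extensions} restores the rate $\rho_m$ for all sample sizes by subsampling. The whole proof of Theorem~\ref{thm:main} is in Appendix~\ref{app:main}. It uses only the standard inequalities listed in Appendix~\ref{app:technical}.

\subsection{Related work}

The test and the problem are due to \citet{GBT}, and we know of no other proof of their theorem. We keep their plan of comparing both the critical value and the statistic with a deterministic threshold. We also keep their device of averaging over small cubes, which they attribute to \citet{MSCW}. Their bound on the critical value adapts the spectral analysis of \citet{HR} and uses an inequality of \citet{Albert}. Our Lemma~\ref{lem:paths} gives weights with the same $\ell^2$ size as the columns of the pseudoinverse studied by \citet{HR}.

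The tools we substitute are classical in other settings. Random straight lines are a standard way to build low-energy flows on $\mathbb{Z}^d$; see \citet[Chapter 2]{LP} and \citet[Section 2.6]{Nachmias}. Lemma~\ref{lem:paths} is also a discrete form of the potential estimate used to prove the Poincar\'e inequality \citep[Lemma 7.16]{GT}. Conditioning a binomial on its mode is a familiar way to compare random graph models. Our moment bound for the sample means is a simple case of the inequality of \citet{vBE}. Bounds on the expected graph TV appear in \citet{GTS} and \citet{HGT}. The lower bound uses the second moment method \citep{IS}.

\subsection{Notation}

Set
\[
\kappa := n/m, \qquad \ell := \log n \ \ (d = 2), \qquad \ell := 1 \ \ (d \geq 3).
\]
The constants $C,c$ depend only on $d$ and the density bound $B$ of Section~\ref{subsec:setup}. The constants $C_d,c_d$ depend only on $d$. All four may change between occurrences. We write $Pf = \E_P[f(X)]$.

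\section{Graph Total Variation Test}
\label{sec:test}

Let $(Z_1,\ldots,Z_n) = (X_1,\ldots,X_{n_1},Y_1,\ldots,Y_{n_2})$. Let $a \in \R^n$ have its first $n_1$ entries equal to $1/n_1$ and the others equal to $-1/n_2$.

\subsection{$\eps$-neighborhood graph}

We use exactly the radius of \citet{GBT},
\[
\eps := 2\sqrt{d}\,\Big(\frac{24 B \log n}{n}\Big)^{1/d}.
\]
For $\theta, b \in \R^n$ define
\[
\DTV(\theta) := \sum_{i,j=1}^n |\theta_i - \theta_j|\,\one(\|Z_i - Z_j\|_2 \leq \eps), \qquad T(b) := \sup\{b^\top\theta : \DTV(\theta) \leq 1\}.
\]
The test statistic is $T(a)$.

\subsection{Calibration by permutation}

Let $a_\pi$ be a uniformly random rearrangement of $a$, and let $\P_\pi$ denote probability over $\pi$ with the data held fixed. The test rejects when $T(a) > \hat t$, where
\[
\hat t := \inf\{t : \P_\pi(T(a_\pi) \leq t) \geq 1 - \alpha\}.
\]
The value $\hat t$ is a symmetric function of the pooled sample, and at most a fraction $\alpha$ of the rearrangements exceed it. When $P = Q$ the pooled sample is exchangeable, so the test has level $\alpha$.

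\section{Representation by Random Paths}
\label{sec:representation}

Put $N = \lceil 2\sqrt{d}/\eps \rceil$, $h = 1/N$ and $V = \{0,\ldots,N-1\}^d$. Let $\cE$ be the set of ordered pairs $(v,w) \in V^2$ with $\|v - w\|_\infty = 1$. The first lemma writes a function on $V$ in terms of its increments.

\begin{lemma}
\label{lem:paths}
There are weights $K_e(u)$, $e \in \cE$, $u \in V$, such that every $g : V \to \R$, with average $\bar g$, satisfies
\begin{equation}
\label{eqn:representation}
g(u) - \bar g = \sum_{e = (v,w) \in \cE} K_e(u)\,\big(g(v) - g(w)\big) \qquad \text{for all } u \in V.
\end{equation}
For each $e = (v,w)$ they obey
\begin{equation}
\label{eqn:weights}
0 \leq K_e(u) \leq 2\max(1,\|u - w\|_\infty)^{1-d}, \qquad \sum_{u \in V} K_e(u)^2 \leq C_d\,\ell.
\end{equation}
\end{lemma}

Now partition $[0,1)^d$ into the cells $\Delta_u = h(u + [0,1)^d)$, $u \in V$. Let $u_i$ index the cell containing $Z_i$, let $n(u)$ be the number of sample points in $\Delta_u$, and let $n_{\min} = \min_u n(u)$. The second lemma reduces the supremum defining $T$ to finitely many linear statistics.

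\begin{lemma}
\label{lem:deterministic}
If $n_{\min} > 0$ and $\sum_i b_i = 0$, then
\[
T(b) \leq \max_i \frac{|b_i|}{n(u_i)} + \frac{1}{n_{\min}^2}\max_{e \in \cE}|S_e(b)|, \qquad \text{where } S_e(b) := \sum_{i=1}^n b_i K_e(u_i).
\]
\end{lemma}

\section{Minimax TV IPM Testing}
\label{sec:minimax}

\subsection{Problem setup}
\label{subsec:setup}

Fix $B \geq 2$. As in \citet{GBT}, $\cP$ is the set of pairs $(P,Q)$ of distributions on $\Omega = (0,1)^d$ whose densities satisfy, on $\Omega$,
\[
|p - q| \leq B, \qquad \frac{1}{B} \leq \mu \leq B, \qquad \text{where } \mu := \frac{n_1}{n}p + \frac{n_2}{n}q.
\]
In particular $p,q \leq 2B$.

\subsection{Risk of the graph TV test}

\begin{theorem}
\label{thm:main}
There is a constant $C_1 = C_1(d,B)$ such that the following holds for all $n_1,n_2 \geq 1$, $\alpha \in [1/n,1)$ and $\beta \in (0,1)$. If $(P,Q) \in \cP$ and
\begin{equation}
\label{eqn:separation}
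\dbv(P,Q) \geq \frac{C_1}{\beta}\,\eps\,\big(\kappa + \sqrt{\kappa\ell}\big),
\end{equation}
then the level-$\alpha$ graph TV test has power at least $1 - \beta$.
\end{theorem}

\begin{corollary}
\label{cor:original}
Suppose $m \geq 2$ and $\kappa \leq A\ell$ for some $A \geq 1$. Then the conclusion of Theorem~\ref{thm:main} holds whenever $\dbv(P,Q) \geq C_A\beta^{-1}\rho_m$, where $C_A$ depends only on $d$, $B$ and $A$. In particular it holds under \eqref{eqn:original} with $C = C_A$.
\end{corollary}

Indeed, $\kappa \leq A\ell$ gives $\kappa + \sqrt{\kappa\ell} \leq 2\sqrt{A\kappa\ell}$. It also gives $\sqrt n \leq Am$, so $\log n$ is at most a multiple of $\log m$. Finally, $\eps\sqrt{\kappa\ell}$ equals $C\log n/\sqrt m$ when $d = 2$, and is at most $C\sqrt{A}\,(\log n/m)^{1/d}$ when $d \geq 3$.

\subsection{Lower bound on the detection boundary}

The next statement is Theorem 2 of \citet{GBT}. Together with Corollary~\ref{cor:original}, it shows that the test is rate-optimal in the range $\kappa = O(\ell)$, up to a factor $\sqrt{\log m}$ when $d = 2$.

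\begin{theorem}
\label{thm:lower}
Let $0 < \beta < 1 - \alpha$, and let $m$ be large enough in terms of $\alpha$ and $\beta$. Every level-$\alpha$ test has power at most $1 - \beta$ against some $(P,Q) \in \cP$ with $\dbv(P,Q) \geq c_d(\log m/m)^{1/d}$.
\end{theorem}

\subsection{Unbalanced samples}

\begin{theorem}
\label{thm:unbalanced}
Fix $\alpha \in (0,1)$ and $B \geq B_0$, where $B_0$ depends only on $d$. Along any sequence of sample sizes with $m \to \infty$ and $\kappa/\ell \to \infty$, there are pairs $(P,Q) \in \cP$ with
\[
\dbv(P,Q) \geq c\min(1,\kappa\eps)
\]
against which the power of the graph TV test tends to zero.
\end{theorem}

Since $\rho_m \to 0$ and $\kappa\eps \geq \sqrt{\kappa/\ell}\,\rho_m$, these pairs eventually satisfy \eqref{eqn:original}, for any fixed $C$ and $\beta$. So for $B \geq B_0$ and $m \to \infty$, the original theorem holds along a sequence of sample sizes if and only if $\kappa/\ell$ stays bounded. When $\kappa/\ell \to \infty$, the right side of \eqref{eqn:separation} is of order $\kappa\eps$. As $\dbv$ is bounded on $\cP$, Theorem~\ref{thm:main} is then sharp up to constants for fixed $\beta$.

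\begin{remark}
The gap in the original proof is in its last step. The threshold in Appendix A of \citet{GBT} is proportional to $\kappa$, whereas the lower bound on the statistic at the end of their Appendix A.5 is proportional to $\kappa^{1/d}$. This does not affect samples of comparable size.
\end{remark}

\section{Extensions}
\label{sec:extensions}

\subsection{Subsampling}

The rate $\rho_m$ is attainable for all sample sizes by keeping only $m$ points of the larger sample. For $(P,Q) \in \cP$ we have $1/(2B) \leq (p+q)/2 \leq 2B$. Corollary~\ref{cor:original} therefore applies to the retained data, with $(2m,2B)$ in place of $(n,B)$. For $m \geq 2$ and $\alpha \geq 1/(2m)$, the resulting test has power at least $1 - \beta$ whenever $\dbv(P,Q) \geq C\beta^{-1}\rho_m$. Thus the minimax rate reported by \citet{GBT} is correct without any balance assumption.

\subsection{Dimension two}

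We do not close the gap of $\sqrt{\log m}$ when $d = 2$. For Gaussian noise on a planar grid, the largest ratio of the sum over a set to its perimeter has order $(\log N)^{3/4}$; see \citet{DW} and \citet{Zhang}. This suggests that a finer analysis could narrow the gap.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We prove the two lemmas, and then show that $\hat t \leq \tau < T(a)$ with probability at least $1 - \beta$, for a deterministic threshold $\tau$.

\subsection{Proof of Lemma~\ref{lem:paths}}

Let $U$ be uniform on $[0,N)^d$. For $j = 0,\ldots,N$ put
\[
x_j = u + \frac{j}{N}(U - u), \qquad \gamma_j = \lfloor x_j \rfloor \in V,
\]
with the floor taken in each coordinate. Then $\gamma_0 = u$ and $\gamma_N$ is uniform on $V$. Also $\|\gamma_j - \gamma_{j-1}\|_\infty \leq 1$, because $\|x_j - x_{j-1}\|_\infty < 1$. For $e = (v,w)$ define
\[
K_e(u) := \sum_{j=1}^N \P(\gamma_{j-1} = v,\ \gamma_j = w).
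\]
Taking expectations in $g(\gamma_0) - g(\gamma_N) = \sum_j \big(g(\gamma_{j-1}) - g(\gamma_j)\big)$ gives \eqref{eqn:representation}.

For $j \geq 1$ the point $x_j$ is uniform on a cube of side $j$, so $\P(\gamma_j = w) \leq j^{-d}$. This probability vanishes if $j < \|u - w\|_\infty$. With $r = \max(1,\|u - w\|_\infty)$ we get $K_e(u) \leq \sum_{j \geq r} j^{-d} \leq 2r^{1-d}$. At most $C_d r^{d-1}$ points $u$ share a given value of $r$, and $N \leq n$. Hence $\sum_u K_e(u)^2 \leq C_d\sum_{r=1}^N r^{1-d} \leq C_d\,\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:deterministic}}

Given $\theta \in \R^n$, let $g(u)$ be the average of $\theta_i$ over the points in $\Delta_u$. By \eqref{eqn:representation} and $\sum_i b_i = 0$,
\[
b^\top\theta = \sum_{i=1}^n b_i\big(\theta_i - g(u_i)\big) + \sum_{e = (v,w) \in \cE} S_e(b)\,\big(g(v) - g(w)\big).
\]
The triangle inequality gives
\[
n(u_i)\,|\theta_i - g(u_i)| \leq \sum_{j : u_j = u_i}|\theta_i - \theta_j|, \qquad
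n(v)n(w)\,|g(v) - g(w)| \leq \sum_{i : u_i = v}\ \sum_{j : u_j = w}|\theta_i - \theta_j|.
\]
Points in equal or adjacent cells are within $2\sqrt d\,h \leq \eps$ of each other. So the right sides, summed over $i$ and over $(v,w) \in \cE$ respectively, are each at most $\DTV(\theta)$. \qed

\subsection{Step 1: Cell counts}
\label{app:counts}

Write $\rho = \dbv(P,Q)$. H\"older's inequality and \eqref{eqn:bv} give $\rho \leq C_d\|p - q\|_{L^d} \leq C$. Since $\eps \geq n^{-1/2}$, condition \eqref{eqn:separation} forces $1 > \beta \geq cC_1 n^{-1/2}$. By taking $C_1$ large, we may therefore assume that $\beta \geq 3/n$ and that $n$ exceeds any given constant depending on $d$ and $B$.

Put $L = nh^d$. For large $n$, the definition of $h$ gives
\[
16B\log n \leq L \leq 24B\log n.
\]
Each $n(u)$ is a sum of independent indicators, with mean $n\int_{\Delta_u}\mu \in [L/B, BL]$. Let $\cG$ be the event that every $n(u)$ is within a factor of two of its mean. There are $N^d = n/L \leq n/2$ cells, so \eqref{eqn:chernoff} gives $\P(\cG^c) \leq 2N^d n^{-2} \leq 1/n$. On $\cG$,
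\[
8\log n \leq n(u) \leq 48B^2\log n \qquad \text{for all } u \in V.
\]

\subsection{Step 2: Upper bound on the permutation critical value}

Fix data in $\cG$. Let $b_1,\ldots,b_n$ be independent, each equal to $1/n_1$ with probability $n_1/n$ and to $-1/n_2$ otherwise. They have mean zero and variance $1/(n_1n_2) \leq 2/(mn)$. By \eqref{eqn:weights}, the terms of $S_e(b)$ are bounded by $2/m$, and their variances sum to at most $C\ell\log n/(mn)$. Apply \eqref{eqn:bernstein} with $x = 4\log n$ to each of the at most $3^d n$ elements of $\cE$. Except with probability $2 \cdot 3^d n^{-3}$,
\begin{equation}
\label{eqn:load}
\max_{e \in \cE}|S_e(b)| \leq C\log n\,\Big(\frac{1}{m} + \sqrt{\frac{\ell}{mn}}\Big) = \frac{C\log n}{n}\big(\kappa + \sqrt{\kappa\ell}\big).
\end{equation}
Conditionally on having exactly $n_1$ positive entries, $b$ is distributed as $a_\pi$. This event has probability at least $1/(n+1)$, because $n_1$ is the mode of the $\mathrm{Binomial}(n,n_1/n)$ distribution. So for large $n$, \eqref{eqn:load} fails for $a_\pi$ with probability at most $2 \cdot 3^d(n+1)n^{-3} \leq 1/n \leq \alpha$. Lemma~\ref{lem:deterministic}, with $n_{\min} \geq 8\log n$, now shows that on $\cG$
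\[
\hat t \leq \tau := \frac{C_2\,(\kappa + \sqrt{\kappa\ell})}{n\log n}, \qquad C_2 = C_2(d,B).
\]

\subsection{Step 3: Lower bound on the statistic}

Choose any Borel $f \in L^1(\R^d)$ with $\TV(f) \leq 1$ and $Pf - Qf \geq \rho/2$, and set $\theta_i = f(Z_i)$. Since $p,q \leq 2B$, the translation bound in \eqref{eqn:bv} gives
\[
\E[\DTV(\theta)] \leq 4B^2n^2\int_{\|z\|_2 \leq \eps}\int |f(x+z) - f(x)|\,dx\,dz \leq Cn^2\eps^{d+1}.
\]
Let $s = d/(d-1) \in (1,2]$. Apply in turn \eqref{eqn:symmetrization}, the inequality $\|\cdot\|_2 \leq \|\cdot\|_s$ for vectors, Jensen's inequality, and the Sobolev bound in \eqref{eqn:bv}:
\[
\E\Big|\frac{1}{n_1}\sum_{i=1}^{n_1} f(X_i) - Pf\Big| \leq \frac{2}{n_1}\,\E\Big(\sum_{i=1}^{n_1}|f(X_i)|^s\Big)^{1/s} \leq \frac{2}{n_1}\big(2Bn_1\|f\|_{L^s}^s\big)^{1/s} \leq Cn_1^{-1/d}.
\]
The same holds for the second sample. Hence $\E|a^\top\theta - (Pf - Qf)| \leq Cm^{-1/d} \leq C\kappa\eps$.

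By Markov's inequality, with probability at least $1 - 2\beta/3$ we have both
\[
\DTV(\theta) \leq \frac{Cn^2\eps^{d+1}}{\beta} \qquad \text{and} \qquad a^\top\theta \geq \frac{\rho}{2} - \frac{C\kappa\eps}{\beta} \geq \frac{\rho}{4}.
\]
The last inequality uses \eqref{eqn:separation} with $C_1$ large. On this event, since $n\eps^d = C\log n$,
\[
T(a) \geq \frac{c\beta\rho}{\eps\,n\log n} \geq \frac{cC_1(\kappa + \sqrt{\kappa\ell})}{n\log n} > \tau,
\]
again for $C_1$ large. The test therefore rejects with probability at least $1 - 2\beta/3 - 1/n \geq 1 - \beta$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

By symmetry assume $n_1 = m$. Divide $\Omega$ into $M = k^d$ equal cubes $D$, where $k = \lceil (4m/\log m)^{1/d} \rceil$. Let $Q$ be uniform on $\Omega$ and let $P_D$ be uniform on $\Omega \setminus D$. Then $(P_D,Q) \in \cP$, since $|p - q| \leq 1$ and $1/2 \leq \mu \leq 2$. Using a multiple of $-\one_D$ as the test function gives $\dbv(P_D,Q) \geq 1/(2dk) \geq c_d(\log m/m)^{1/d}$.

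The likelihood ratio of the data under $(P_D,Q)$ against $(Q,Q)$ is
\[
W_D = (1 - 1/M)^{-m}\,\one(\text{no } X_i \text{ lies in } D).
\]
Under $(Q,Q)$ we have $\E W_D = 1$ and $\E W_D^2 \leq e^{2m/M} \leq \sqrt m$. For $D \neq D'$ we have $\E W_DW_{D'} \leq 1$, because $1 - 2/M \leq (1 - 1/M)^2$. So the average $\bar W$ of the $W_D$ has variance at most $\sqrt m/M \leq \log m/(4\sqrt m)$. The power of a level-$\alpha$ test $\varphi$, averaged over $D$, is $\E[\varphi\bar W] \leq \alpha + \mathrm{Var}(\bar W)^{1/2}$. This is at most $1 - \beta$ for large $m$. \qed

\section{Proof of Theorem~\ref{thm:unbalanced}}

Assume $n_1 = m$ and $B \geq 4$. All statements refer to sufficiently late terms of the sequence. In particular $\kappa \geq B\ell$ and $\eps \leq 4\sqrt d\,h$. We use $L$ and $\cG$ from Appendix~\ref{app:counts}, and note that $h^d = L/(\kappa m)$.

\subsection{Construction of alternatives}

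Put $\delta = B^{-1/2}$, $k = \lfloor \min(\kappa/B, N/2) \rfloor$ and $r = kh \leq 1/2$. Then $k \to \infty$. The cube $R = [0,r)^d$ is a union of $k^d$ cells. Define
\[
P = \mathrm{Unif}(\Omega \setminus R), \qquad Q = \delta r^d\,\mathrm{Unif}(R) + (1 - \delta r^d)P.
\]
On $R$ we have $p = 0$, $q = \delta$ and $\delta/2 \leq \mu \leq \delta$. Off $R$ we have $1 \leq q \leq p \leq 4/3$ and $p - q \leq r^d$. Hence $(P,Q) \in \cP$. Using a multiple of $-\one_R$ as the test function gives
\[
\dbv(P,Q) \geq \frac{\delta r}{2d} \geq c\min(1,\kappa\eps).
\]
On $\cG$, each cell in $R$ contains between $\delta L/4$ and $2\delta L$ points, and every other cell contains at least $L/2$.

\subsection{Lower bound on the permutation critical value}

At least half of the cells in $R$ are farther than $\eps$ from $\Omega \setminus R$. On $\cG$ they contain at least $k^d\delta L/8 = \delta nr^d/8$ points, and each of these points has at most $C_d\delta L$ neighbors. The vector $a_\pi$ gives weight $1/m$ to at least one of them with probability at least $1 - \exp(-\delta mr^d/8)$. This tends to one, because
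\[
mr^d \geq c\min\{m, m(\kappa h)^d\} = c\min(m,\kappa^{d-1}L) \to \infty.
\]
The indicator of such a point shows that $T(a_\pi) \geq c_d/(m\delta L)$. Therefore, on $\cG$,
\begin{equation}
\label{eqn:critical-large}
\hat t \geq \frac{c_d\sqrt B}{mL}.
\end{equation}

\subsection{Upper bound on the statistic}

Fix $e = (v,w)$. The sum of $K_e(u)$ over any set of $j^d$ cells is at most $C_d j$. This follows from \eqref{eqn:weights} by treating separately the cells with $\|u - w\|_\infty \leq j$ and the rest. Taking $j = k$ and $j = N$, and using $r^dN \leq k$,
\[
|\E S_e(a)| = \Big|\sum_{u \in V} K_e(u)\,(P - Q)(\Delta_u)\Big| \leq C_dh^d(k + r^dN) \leq \frac{C_dh^d\kappa}{B} = \frac{C_dL}{Bm}.
\]
The terms of $S_e(a)$ are independent, and after centering they are bounded by $2/m$. By \eqref{eqn:weights}, their variances sum to at most $C_d\ell h^d/m \leq C_dL/(Bm^2)$. Apply \eqref{eqn:bernstein} with $x = 4\log n \leq L/B$ and take a union bound over $\cE$. With probability tending to one, $\max_e|S_e(a)| \leq C_dL/(Bm)$.

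No $X_i$ lies in $R$. So on this event and $\cG$, Lemma~\ref{lem:deterministic} gives
\[
T(a) \leq \frac{2}{mL} + \frac{4}{n_2\delta L} + \frac{16}{\delta^2L^2}\cdot\frac{C_dL}{Bm} \leq \frac{C_d}{mL},
\]
where we used $n_2\delta \geq m$ and $\delta^2B = 1$. If $B$ is large in terms of $d$, this is smaller than the bound in \eqref{eqn:critical-large}. The test then rejects with probability tending to zero. \qed

\section{Technical results}
\label{app:technical}

\subsection{Total variation}

For $f \in L^1(\R^d)$ and $z \in \R^d$, the Sobolev and translation inequalities are
\begin{equation}
\label{eqn:bv}
\|f\|_{L^{d/(d-1)}} \leq C_d\,\TV(f), \qquad \int |f(x+z) - f(x)|\,dx \leq \|z\|_2\,\TV(f).
\end{equation}
The indicator of a cube of side $r$ has total variation $2dr^{d-1}$. See \citet[Chapter 3]{AFP}.

\subsection{Concentration inequalities}

Let $\xi_1,\ldots,\xi_n$ be independent, with sum $S$. The following are standard; see \citet{BLM}.

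\paragraph{Chernoff bound.} If the $\xi_i$ are indicators, then
\begin{equation}
\label{eqn:chernoff}
\P\big(S \notin [\tfrac12\E S,\ 2\E S]\big) \leq 2\exp(-\E S/8).
\end{equation}

\paragraph{Bernstein's inequality.} If $|\xi_i - \E\xi_i| \leq M$ and $\mathrm{Var}(S) \leq \sigma^2$, then for $x > 0$,
\begin{equation}
\label{eqn:bernstein}
\P\big(|S - \E S| > \sigma\sqrt{2x} + Mx\big) \leq 2e^{-x}.
\end{equation}

\paragraph{Symmetrization.} If the $\xi_i$ are integrable and $\eta_1,\ldots,\eta_n$ are independent random signs, independent of the $\xi_i$, then
\begin{equation}
\label{eqn:symmetrization}
\E|S - \E S| \leq 2\,\E\Big|\sum_i \eta_i\xi_i\Big| \leq 2\,\E\Big(\sum_i \xi_i^2\Big)^{1/2}.
\end{equation}

\end{document}
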